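\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\claim}[1]{\par\smallskip\noindent\emph{Claim #1:}}
\newcommand{\VR}{\operatorname{VR}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\db}{d_{\mathrm B}}
\newcommand{\dm}{d_{\mathrm M}}
\newcommand{\di}{d_{\mathrm I}}
\newcommand{\pdi}{\widehat d_{\mathrm I}}
\newcommand{\pdb}[1]{\widehat d_{\mathrm B,#1}}
\newcommand{\Con}[1]{\mathcal B_{\mathrm{Con},#1}}
\newcommand{\Ver}[1]{\mathcal B_{\mathrm{Ver},#1}}
\newcommand{\eps}{\varepsilon}

\title{The stable content of Vietoris--Rips filtered chain complexes}
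\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Vietoris--Rips (VR) chain complex of a finite metric space is classified by
its verbose barcodes, which consist of the usual bars and of ephemeral bars of
length zero. We determine how much of this information is stable under the
Gromov--Hausdorff distance. Our main theorem implies that, on compact connected
spaces, the largest stable pseudo-metric depending only on the verbose barcodes
in degrees at most $k$ is the maximum of the bottleneck distances and the
difference of the diameters. No regularity in the barcodes is assumed. Thus the
diameter is the only stable information that these ephemeral bars add. For the
usual barcodes we find the largest stable pseudo-metric on all finite metric
spaces, by realizing pairs of filtrations as VR filtrations at prescribed
scales. We also evaluate the pullback distances of M\'emoli and Zhou up to the
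scale at which the spaces become connected, and we show that in every positive
degree their pullback bottleneck distance fails the triangle inequality and is
not computable.
\end{abstract}

\tableofcontents

\section{Introduction}

Persistent homology compares finite metric spaces through a sequence of
constructions:
\begin{center}
Metric Spaces $\to$ Simplicial Filtrations $\to$ Filtered Chain Complexes
$\to$ Persistence Modules.
\end{center}
The arrows take the Vietoris--Rips filtration, simplicial chains over a fixed
field, and homology. The output is a barcode $\Con j(X)$ in each degree $j$.
Its use rests on an inequality between the bottleneck distance $\db$ and the
Gromov--Hausdorff distance $\dgh$.

\begin{theorem}[Stability theorem, \cite{CCGMO,CSO}]\label{thm:classical}
For compact metric spaces $X,Y$ and every $j\ge0$,
\[\db(\Con j(X),\Con j(Y))\le 2\,\dgh(X,Y).\]
\end{theorem}

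A filtered chain complex (FCC) carries more information than its homology. It
is classified by its \emph{verbose barcodes} $\Ver j$, which contain the usual,
or \emph{concise}, barcodes together with \emph{ephemeral} bars of length zero.
M\'emoli and Zhou \cite{MZ} proposed to use these bars to strengthen
Theorem~\ref{thm:classical}. In this paper we ask how far it can be
strengthened.

Call a pseudo-metric $d$ on the finite metric spaces \emph{stable} if
$d\le2\dgh$. Say that $d$ \emph{depends only on} an invariant if it vanishes on
every pair of spaces on which that invariant agrees. The supremum of all stable
pseudo-metrics depending only on a given invariant is again one of them. To
identify it is to find the optimal stability theorem for that invariant.

\paragraph{Related work on FCCs and optimality.}
Verbose barcodes were introduced by Usher and Zhang \cite{UZ}. M\'emoli and
Zhou proved that the interleaving distance between FCCs equals the matching
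distance between verbose barcodes. By minimizing over all ways of duplicating
points, they obtained \emph{pullback distances} $\pdb j$ and $\pdi$, which lie
between $\db$ and $2\dgh$. They gave a formula in degree $0$ and small examples
in which $\db$ is strictly improved. In positive degrees they left open the
triangle inequality \cite[Remark 1.1]{MZ}, and gave exact algorithms only for
variants with a bounded number of duplicates.

For sublevel sets of functions, optimality of $\db$ is due to d'Amico, Frosini
and Landi \cite{DFL} in degree $0$ and to Lesnick \cite{Les} in general.
Blumberg and Lesnick \cite{BL} proved a homotopy-theoretic version. These
results range over arbitrary functions, whereas a VR filtration is constrained
by the triangle inequality. Indeed, the degree-$0$ formula of \cite{MZ} shows
that $\db$ is not optimal for VR filtrations. It is known that a single complex
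can be realized as a VR complex up to homotopy \cite{Hau,Lat,AFV}, and that a
filtration of flag complexes is a VR filtration after reparametrization
\cite{BB}. We will need to realize two filtrations at once, at prescribed
scales.

\paragraph{Overview of our results.}
For $j\ge1$ put $\delta_j(X,Y):=\db(\Con j(X),\Con j(Y))$, and let
\[
\Delta(X,Y):=|\diam X-\diam Y|,\qquad
L_k:=\max\{\Delta,\delta_1,\dots,\delta_k\},\qquad L_\infty:=\sup_kL_k .
\]
For $k\ge1$, $L_k$ is a stable pseudo-metric that depends only on the verbose
barcodes in degrees at most $k$. Let $\rho(X)$ be the \emph{connectivity scale}
of a finite space $X$, the least $t$ for which $\VR_t(X)$ is connected. It
tends to zero along finer and finer samples of a connected space. Our main
result is that $L_k$ is optimal up to this sampling error.

\begin{theorem}[Optimal stability for verbose barcodes]\label{thm:verbose}
Let $k\ge1$, let $X,Y$ be finite metric spaces with at least two points each,
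and let $\rho=\max\{\rho(X),\rho(Y)\}$. There are finite metric spaces
$X',X'',Y'',Y'$ such that $X'$ and $X''$ have identical verbose barcodes in
degrees $0,\dots,k$, the same holds for $Y''$ and $Y'$, and
\[
2\dgh(X,X')\le3\rho,\qquad 2\dgh(X'',Y'')\le L_k(X,Y)+6\rho,\qquad
2\dgh(Y',Y)\le3\rho .
\]
Hence every stable pseudo-metric $d$ that depends only on the verbose barcodes
in degrees at most $k$ satisfies $d(X,Y)\le L_k(X,Y)+12\rho$.
\end{theorem}

Stable pseudo-metrics extend by continuity to compact spaces, as do uniformly
continuous invariants with values in a complete metric space.

\begin{corollary}\label{cor:connected}
Let $X,Y$ be compact connected metric spaces and let $k\ge1$.
\begin{enumerate}
\item[(1)] The largest stable pseudo-metric depending only on the verbose
barcodes in degrees at most $k$ takes the value $L_k(X,Y)$ on $(X,Y)$.
\item[(2)] Let $F$ be any function of these barcodes that is uniformly
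continuous for $\dgh$. If $X$ and $Y$ have the same diameter and the same
concise barcodes in degrees $1,\dots,k$, then $F(X)=F(Y)$.
\end{enumerate}
\end{corollary}

For example, no such $F$ distinguishes a segment from a Euclidean ball of the
same diameter. This includes invariants built from the numbers of simplices of
dimension at most $k$ at all scales.

For concise barcodes there is no error term. List the finite degree-$0$ death
times of $X$ and $Y$ as $a_1\ge a_2\ge\cdots$ and $b_1\ge b_2\ge\cdots$, pad
the shorter list with zeros, and put $\delta_0(X,Y):=\max_i|a_i-b_i|$. This is
the degree-$0$ distance of \cite{MZ}.

\begin{theorem}[Optimal stability for concise barcodes]\label{thm:concise}
Let $I$ be a nonempty set of degrees. The largest stable pseudo-metric on
finite metric spaces that depends only on the concise barcodes in the degrees
in $I$ is $\sup_{j\in I}\delta_j$.
\end{theorem}

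So the improvement found in \cite{MZ} in degree $0$ is the only one that
concise barcodes allow.

Both theorems use the following realization result. A \emph{filtration
function} on a finite simplicial complex $K$ is a map
$\varphi:K\to[0,\infty)$ that is monotone under inclusion of faces. We write
$K^\varphi_t$ for the subcomplex on which $\varphi\le t$. A pair
$(\varphi,\psi)$ is \emph{grounded} if every component of every $K^\varphi_t$
and every $K^\psi_t$ contains a vertex at which both functions vanish.

\begin{theorem}[Realization theorem]\label{thm:realize}
Let $(\varphi,\psi)$ be a grounded pair on a finite complex $K$ with at least
two vertices, and let $0<\eps\le R$. There is a finite set $Z$ with two metrics
$d_\varphi,d_\psi$ such that:
\begin{enumerate}
\item[(1)] $\|d_\varphi-d_\psi\|_\infty\le\|\varphi-\psi\|_\infty$;
\item[(2)] in both metrics, distinct points are at distance at least $\eps$ and
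the diameter is at least $R$;
\item[(3)] for $t\in[\eps,R]$ we have $\VR_t(Z,d_\varphi)\simeq K^\varphi_t$
and $\VR_t(Z,d_\psi)\simeq K^\psi_t$, through zigzags of homotopy equivalences
natural in $t$.
\end{enumerate}
\end{theorem}

We then turn to the pullback distances, of which $\pdi$ involves all degrees
simultaneously.

\begin{theorem}[Formula for the pullback distances]\label{thm:pullback}
Let $X,Y$ be finite metric spaces and $\rho=\max\{\rho(X),\rho(Y)\}$. Then
\[L_\infty\le\pdi\le L_\infty+\rho\]
on $(X,Y)$. If $k\ge1$ and one of the spaces has at least $k+2$ points, then
also
\[\max\{\delta_k,\Delta\}\le\pdb k\le\max\{\delta_k+\rho/2,\ \Delta,\ \rho\}.\]
\end{theorem}

Within the error term, the behavior of $\pdb k$ is arithmetic.

\begin{theorem}[Undecidability]\label{thm:undecidable}
Fix $k\ge1$. No algorithm takes two finite ultra-metric spaces with integer
distances and decides whether $\pdb k(X,Y)=0$ or $\pdb k(X,Y)\ge1$.
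\end{theorem}

Proposition~\ref{prop:triangle} shows in addition that $\pdb k$ fails the
triangle inequality for every $k\ge1$.

\begin{remark}[Scope]
Theorem~\ref{thm:verbose} allows arbitrary dependence on the barcodes, but only
in finitely many degrees. Corollary~\ref{cor:alldegrees} allows all degrees,
but only for pseudo-metrics bounded by the interleaving distance of FCCs. We do
not know whether both restrictions can be dropped together. We also do not
decide whether $\pdi$ is computable. The spaces we construct are large, and
they need not be Euclidean.
\end{remark}

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:realize} proves
Theorems~\ref{thm:realize} and~\ref{thm:concise}. Section~\ref{sec:verbose}
proves Theorem~\ref{thm:verbose} and Corollary~\ref{cor:connected}.
Section~\ref{sec:pullback} treats the pullback distances and is independent of
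Sections~\ref{sec:realize} and~\ref{sec:verbose}.

\section{Preliminaries}\label{sec:prelim}

In this section, we collect the definitions and the known facts that we use.

For a finite pseudo-metric space $Z$, the simplices of $\VR_t(Z)$ are the
nonempty subsets of diameter at most $t$. A \emph{pullback} of $X$ is a finite
set with a surjection onto $X$, equipped with the induced pseudo-metric. The
image of a point is its \emph{parent}, and the number of copies of $x\in X$ is
its \emph{weight}. If a metric space $X'$ arises from a pullback of $X$ by
changing distances by at most $\eta$, then $2\dgh(X,X')\le\eta$.

We use three standard ways of recognizing homotopy equivalences.
\begin{itemize}
\item Simplicial maps $f,g$ are homotopic if they are \emph{contiguous}, that
is, if $f(\sigma)\cup g(\sigma)$ is always a simplex. In particular, a pullback
of $X$ has the same concise barcodes as $X$.
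\item A vertex $u$ of a clique complex can be deleted without changing the
homotopy type if it is \emph{dominated}, that is, if some neighbor of $u$ is
adjacent to all the other neighbors of $u$.
\item Suppose a complex is covered by finitely many subcomplexes whose nonempty
intersections are contractible. Then it is joined to the nerve of the cover by
a zigzag of homotopy equivalences, natural under inclusions that respect the
covers \cite{BKRR}.
\end{itemize}

\paragraph{Verbose barcodes.}
By \cite[Proposition 7.4]{UZ}, the FCC of $Z$ is a direct sum of elementary
complexes. Each is spanned either by one $j$-cycle entering at a time $b$, or
by a $j$-cycle entering at $b$ and a chain that bounds it entering at some
$d\ge b$. The multiset $\Ver j(Z)$ lists the corresponding bars $(b,\infty)$
and $(b,d)$. Deleting the bars with $b=d$ leaves $\Con j(Z)$. For $j\ge1$ all
bars are finite. Let $r_j(t)$ be the rank of $\partial_{j+1}$ on $\VR_t(Z)$.

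\begin{lemma}\label{lem:count}
Let $Z$ be a finite pseudo-metric space.
\begin{enumerate}
\item[(1)] Exactly $r_j(t)$ bars of $\Ver j(Z)$ have death time at most $t$. On
a simplex with $a$ vertices, $\partial_{j+1}$ has rank $\binom{a-1}{j+1}$.
\item[(2)] The verbose barcodes in degrees at most $k$ are determined by the
concise barcodes in these degrees and the numbers $f_0(t),\dots,f_k(t)$ of
simplices of $\VR_t(Z)$ of dimensions $0,\dots,k$.
\item[(3)] If $j\ge1$ and $|Z|\ge j+2$, the largest death time in $\Ver j(Z)$
is $\diam Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the decomposition and the acyclicity of a simplex. For
(2), the identity $r_j=f_j-r_{j-1}-\dim H_j$, with $r_{-1}=0$, determines
$r_0,\dots,r_k$. The multiplicity of $(t,t)$ in degree $j$ is the jump of $r_j$
at $t$ minus the number of concise bars that die at $t$. For (3), take a
$(j+1)$-simplex containing a pair at distance $\diam Z$. One of its $j$-faces
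also contains that pair, so its boundary is absent at all smaller scales.
\end{proof}

In particular, the diameter is the largest finite death time in degrees $0$
and $1$, or zero if there is none.

\paragraph{Pullback distances.}
The matching distance $\dm$ between two multisets of bars is the least cost of
a bijection, where the cost is the largest $\ell^\infty$-displacement. The
isometry theorem of \cite{MZ} states that the interleaving distance between the
FCCs of $Z$ and $Z'$ is $\di(Z,Z')=\sup_j\dm(\Ver j(Z),\Ver j(Z'))$. The
pullback distances are
\[
\pdb j(X,Y):=\inf\dm(\Ver j(Z_X),\Ver j(Z_Y)),\qquad
\pdi(X,Y):=\inf\di(Z_X,Z_Y),
\]
where $Z_X$ and $Z_Y$ range over pullbacks of $X$ and $Y$ of equal cardinality.
The following facts are proved in \cite{MZ}.
\begin{itemize}
\item $\pdb0=\delta_0$, and $\delta_0$ is a pseudo-metric.
\item $\delta_j\le\pdb j\le\pdi\le2\dgh$ for all $j\ge 0$, and $\Delta\le\pdi$.
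\item For two pseudo-metrics on the same set, $\di$ is at most their uniform
distance.
\end{itemize}

\section{Realization of Pairs of Filtrations}\label{sec:realize}

In this section, we prove Theorem~\ref{thm:realize} and deduce
Theorem~\ref{thm:concise}. We first make $K$ so large that its VR complexes do
not change between the scales $\eps$ and $R$. We then cover it by a forest,
whose vertices become adjacent to other branches only at prescribed scales.

\subsection{A Discrete Model of a Simplicial Complex}

Let $V$ be the vertex set of $K$ and fix an integer $N>R/\eps$. For a
subcomplex $L\subseteq K$, let
\[
Q(L):=\{x\in\{0,\dots,N\}^V:\ \max_vx_v=N,\ \supp x\in L\},\qquad
e(x,y):=\eps\|x-y\|_\infty .
\]
Write $\bar v$ for the point with $v$-th coordinate $N$ and all other
coordinates zero. The next lemma is a discrete form of the covering argument in
\cite[Section 5]{AFV}.

\begin{lemma}\label{lem:model}
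For $\eps\le t\le R$ we have $\VR_t(Q(L),e)\simeq L$, naturally in $t$ and $L$.
For a vertex $v$ of $L$, the component of $\bar v$ corresponds to that of $v$.
\end{lemma}

\begin{proof}
Let $W_v$ be the subcomplex induced on the points with $x_v\ge1$. These
subcomplexes cover $\VR_t(Q(L))$: a point of a simplex has some coordinate
$x_v=N$, and the other points $y$ of that simplex have $y_v\ge N-R/\eps>0$.

For a nonempty $\tau\subseteq V$, the intersection of the $W_v$ with $v\in\tau$
is induced on $\{x\in Q(L):\tau\subseteq\supp x\}$. It is nonempty exactly when
$\tau\in L$. To contract it, first replace $x_v$ by $\max\{x_v,i\}$ for all
$v\in\tau$, with $i=1,\dots,N$. Then replace $x_v$ by $\min\{x_v,i\}$ for all
$v\notin\tau$, with $i=N,\dots,0$. This gives a sequence of self-maps leading
from the identity to a constant map. Consecutive maps $g,g'$ are
$1$-Lipschitz and satisfy $e(gx,g'y)\le\max\{e(x,y),\eps\}$, so they are
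contiguous. The nerve theorem applies, and $\bar v\in W_v$.
\end{proof}

\subsection{Proof of the Realization Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
A \emph{walk} is a sequence $(x^0,\dots,x^l)$ in $Q(K)$ with $0\le l\le|Q(K)|$
and $e(x^i,x^{i+1})\le\eps$, where $x^0=\bar o$ for a vertex $o$ with
$\varphi(o)=\psi(o)=0$. Walks form a rooted forest, in which the predecessor of
a walk is obtained by deleting its last entry. For a walk $u$ put
\[\pi(u):=x^l,\qquad h_\varphi(u):=\max_i\varphi(\supp x^i).\]

Subdivide each edge of the forest into $J$ edges, where $J\eps$ is an upper
bound for $\varphi$ and $\psi$. On the new vertices, let $\pi$ take its value
at the end of the edge nearer the root, and interpolate $h_\varphi$ linearly.
Finally replace $h_\varphi$ by $\max\{h_\varphi,\eps\}$. Define $h_\psi$ in the
same way.

Let $Z$ be the vertex set of the subdivided forest. Let $\theta$ be the forest
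metric with edges of length $\eps$, equal to $\infty$ between different trees.
Write $h=h_\varphi$. By construction $h$ equals $\eps$ at the roots and does
not decrease away from them. Both $h$ and $\pi$ are $1$-Lipschitz for $\theta$,
and $\|h_\varphi-h_\psi\|_\infty\le\|\varphi-\psi\|_\infty$. For $t\ge\eps$ put
$Z_t:=\{u:h(u)\le t\}$.

\claim1 $\pi(Z_t)=Q(K^\varphi_t)$.

The inclusion $\subseteq$ holds because $h(u)\ge\varphi(\supp\pi(u))$.
Conversely, apply Lemma~\ref{lem:model} at scale $\eps$. Since the pair is
grounded, every point of $Q(K^\varphi_t)$ is the last entry of a walk that
stays in $Q(K^\varphi_t)$. This walk belongs to $Z_t$.

For $u\ne v$, define
\[
\omega(u,v):=\min\bigl\{\theta(u,v),\max\{h(u),h(v)\}\bigr\},\qquad
d_\varphi(u,v):=\max\{e(\pi u,\pi v),\omega(u,v)\}.
\]
(The maximum of a distance and two heights is familiar from the mutual
reachability distance of \cite{CMS}.) Define $d_\psi$ likewise.

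\claim2 $d_\varphi$ is a metric, and (1) and (2) hold.

It suffices to check the triangle inequality for $\omega$ on distinct points
$u,v,v'$. It is clear if $\omega(u,v)$ and $\omega(v,v')$ are given by the same
term of the minimum. Otherwise it follows, up to symmetry, from
\[\max\{h(u),h(v')\}\le\theta(u,v)+\max\{h(v),h(v')\}.\]
Distinct points are at distance at least $\eps$. By Claim 1 the map $\pi$ is
onto $Q(K)$, which has diameter $N\eps>R$. Property (1) follows from the bound
on $h_\varphi-h_\psi$.

\claim3 For $t\ge\eps$, the inclusion
$\VR_t(Z_t,d_\varphi)\subseteq\VR_t(Z,d_\varphi)$ is a homotopy equivalence.

Delete the vertices outside $Z_t$ in order of decreasing depth. Let $u$ be the
next one. It is not a root, its predecessor $u^-$ is still present, and its
descendants are gone. Since $h(u)>t$, every remaining neighbor $v$ of $u$
satisfies $\theta(u,v)\le t$. The forest path from $u$ to $v$ passes through
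$u^-$, so
\[d_\varphi(u^-,v)\le\theta(u^-,v)\le t.\]
Also $d_\varphi(u,u^-)\le\eps\le t$. Thus $u$ is dominated by $u^-$.

Two points of $Z_t$ are adjacent at scale $t$ exactly when
$e(\pi u,\pi v)\le t$. By Claim 1, $\VR_t(Z_t,d_\varphi)$ is therefore the VR
complex of a pullback of $Q(K^\varphi_t)$. For $t\in[\eps,R]$ we obtain the
natural zigzag
\[
\VR_t(Z,d_\varphi)\xleftarrow{\ \simeq\ }\VR_t(Z_t,d_\varphi)
\xrightarrow{\ \simeq\ }\VR_t(Q(K^\varphi_t),e)\simeq K^\varphi_t .
\]
The same argument applies to $\psi$.
\end{proof}

\subsection{Optimal Stability for Concise Barcodes}

\begin{proposition}\label{prop:models}
Let $X,Y$ be finite metric spaces and $I$ a nonempty set of degrees. Let
$R_X\ge\diam X$ and $R_Y\ge\diam Y$ be positive. For all small $\eps>0$ there
are finite metric spaces $X^*,Y^*$ of diameters $R_X,R_Y$ such that
\[2\dgh(X^*,Y^*)\le\max\Bigl\{\sup_{j\in I}\delta_j(X,Y),\ |R_X-R_Y|\Bigr\},\]
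and the following hold for $X^*$, and likewise for $Y^*$.
\begin{enumerate}
\item[(1)] $\Con j(X^*)=\Con j(X)$ for all $j\in I$ with $j\ge1$.
\item[(2)] If $0\in I$, then $\Con0(X^*)$ is $\Con0(X)$ together with some
copies of $(0,\eps)$. If $0\notin I$, then $\rho(X^*)=\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eps$ be smaller than $R_X$, $R_Y$ and all positive distances in $X$ and
$Y$. Form $K$ by gluing the following pieces at one common vertex $o$, with
$\varphi(o)=\psi(o)=0$.
\begin{itemize}
\item One edge on which both functions vanish.
\item If $0\in I$, an edge $ov_i$ for each pair $(a_i,b_i)$ in the definition
of $\delta_0$. Both functions vanish at $v_i$, and they take the values $a_i$
and $b_i$ on the edge.
\item For each $j\in I$ with $j\ge1$, take an optimal bottleneck matching, and
pair every unmatched bar with the nearest diagonal point. For each resulting
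pair $(b,d)$, $(b',d')$, add a $(j+1)$-simplex. Set $(\varphi,\psi)=(d,d')$ on
the simplex itself and $(\varphi,\psi)=(b,b')$ on its proper faces other than
$o$.
\end{itemize}
This pair is grounded, and $\|\varphi-\psi\|_\infty=\sup_{j\in I}\delta_j$. The
filtration $K^\varphi$ has the concise barcodes of $X$ in the degrees in $I$,
and trivial reduced homology in the others. Moreover $K^\varphi_t$ is
contractible for $t\ge R_X$. The same holds for $\psi$ and $Y$.

Apply Theorem~\ref{thm:realize} with $R=\max\{R_X,R_Y\}$, and put
\[X^*:=(Z,\min\{d_\varphi,R_X\}),\qquad Y^*:=(Z,\min\{d_\psi,R_Y\}).\]
The complex $\VR_t(X^*)$ is discrete for $t<\eps$, is naturally equivalent to
$K^\varphi_t$ for $\eps\le t<R_X$, and is a simplex for $t\ge R_X$. This gives
(1) and (2). The two truncated metrics differ by at most the stated maximum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concise}]
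The pseudo-metric $\sup_{j\in I}\delta_j$ is stable and depends only on the
given barcodes. Let $d$ be another such pseudo-metric, and apply
Proposition~\ref{prop:models} with $R_X=R_Y$.

If $0\notin I$, then $d(X,X^*)=0$. If $0\in I$, add $|X^*|-|X|$ copies of one
point to $X$, and put distinct points with the same parent at distance $\eps$.
The resulting metric space has the same barcodes as $X^*$ in the degrees in
$I$, and is within $\eps$ of $X$ in $2\dgh$. In both cases $d(X,X^*)\le\eps$,
and likewise $d(Y,Y^*)\le\eps$. Hence
$d(X,Y)\le\sup_{j\in I}\delta_j(X,Y)+2\eps$ for all small $\eps$.
\end{proof}

\section{Optimal Stability for Verbose Barcodes}\label{sec:verbose}

In this section, we prove Theorem~\ref{thm:verbose}. By Lemma~\ref{lem:count},
the task is to change the numbers of simplices at all scales, exactly, without
changing the homology or moving far in $\dgh$. We do this with a large cluster
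at one end of a diameter and a small cluster at each distance from it. The
edges between these clusters can be delayed independently at each scale.

Throughout, $w:=1+z$.

\subsection{An Arithmetic Lemma}

The following lemma uses iterated differences, as in Wright's easier Waring
problem \cite{Wri}. It matters that the multiset $\beta$ is chosen before the
target $P$.

\begin{lemma}\label{lem:arith}
For all integers $k,A\ge1$ there is a constant $B$ with the following property.
For every integer $p\ge1$ there is a multiset $\beta$ of $M\le B(p+1)$ integers
in $[0,k2^p]$ such that, for every $P=\sum_{j=1}^kT_jz^j\in\mathbb Z[z]$ with
$|T_j|\le A2^{jp}$, some multiset $\beta'$ of $M$ integers in $[0,k2^p]$
satisfies
\[\sum_{b\in\beta'}w^b-\sum_{b\in\beta}w^b\equiv P\pmod{z^{k+1}}.\]
\end{lemma}

\begin{proof}
For $1\le j\le k$ and $0\le l\le jp$, choose powers of two
$h_1,\dots,h_j\le2^p$ with product $2^l$, and put
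\[g_{j,l}:=(w^{h_1}-1)\cdots(w^{h_j}-1).\]
Its lowest term is $2^lz^j$. Since $\binom hs\le h^s$, its coefficient of
$z^{i}$ for $i\ge j$ lies between $0$ and $2^l(k2^p)^{i-j}$. Expanding the
product gives $g_{j,l}=g^+_{j,l}-g^-_{j,l}$, where each of $g^\pm_{j,l}$ is a
sum of $2^{j-1}$ powers of $w$ with exponents in $[0,k2^p]$.

We eliminate the coefficients of $P$ in increasing order of degree. Suppose the
current remainder is divisible by $z^j$, and its coefficient of $z^i$ has
absolute value at most $A_j2^{ip}$ for all $i\le k$. Initially $A_1=A$. Write
the coefficient of $z^j$ as $\sum_{l=0}^{jp}c_{j,l}2^l$, with integers
$c_{j,l}$ of one sign and $|c_{j,l}|\le A_j$. This is possible by using binary
digits for $l<jp$. Subtracting $\sum_lc_{j,l}g_{j,l}$ removes the term $z^j$
and changes the coefficient of $z^i$ by at most $A_jk^k2^{ip}$. We can thus
continue with $A_{j+1}=(1+k^k)A_j$. In the end,
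\[
P\equiv\sum_{j,l}c_{j,l}\,g_{j,l}\pmod{z^{k+1}},\qquad
|c_{j,l}|\le E:=A(1+k^k)^k .
\]

Let $\beta$ consist of the exponents occurring in $E$ copies of each
$g^+_{j,l}$ and $E$ copies of each $g^-_{j,l}$. It has at most
$E2^{k+1}(kp+1)$ elements. Let $\beta'$ use $E+c_{j,l}$ copies of $g^+_{j,l}$
and $E-c_{j,l}$ copies of $g^-_{j,l}$ instead.
\end{proof}

\subsection{Spaces with Identical Verbose Barcodes}

\begin{proposition}\label{prop:exact}
Let $k\ge1$ and $\rho>0$. Let $X,Y$ be finite metric spaces with the same
positive diameter, the same concise barcodes in degrees $1,\dots,k$, and
$\rho(X),\rho(Y)\le\rho$. Then there are finite metric spaces $X',Y'$ with
identical verbose barcodes in degrees $0,\dots,k$ such that
\[2\dgh(X,X')\le3\rho\quad\text{and}\quad2\dgh(Y,Y')\le3\rho .\]
\end{proposition}

\begin{proof}
Passing to pullbacks, assume that $X$ and $Y$ both have $n$ points. We describe
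$X'$. The space $Y'$ is built in the same way, with sets of the same sizes.

Let $\ell:=\lceil d_X/\rho\rceil$, an integer-valued pseudo-metric, and let
$D:=\lceil\diam X/\rho\rceil$. Let $x_0$ be an endpoint of a diameter. The
function $\ell(x_0,\cdot)$ changes by at most one along each edge of the
connected complex $\VR_\rho(X)$. So there are points $x_i$ with
$\ell(x_0,x_i)=i$ for $1\le i\le D$. Form the pullback
\[Z:=X\sqcup U\sqcup V_1\sqcup\dots\sqcup V_{D-1},\]
where $U$ consists of copies of $x_0$ and $V_i$ of copies of $x_i$.

For $1\le i\le D$, let $G_i$ be the graph on $Z$ joining the pairs with
$\ell\le i$, except that for $i<D$ we keep only a chosen set of the edges
between $U$ and $V_i$. The graphs increase with $i$, and $G_D$ is complete. The
choice made for $G_i$ affects no other graph. For $u\ne v$, let $\iota(u,v)$ be
the first index at which $u$ and $v$ are adjacent. Put
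\[d'(u,v):=\rho\,(\iota(u,v)+1),\qquad X':=(Z,d').\]

\claim1 For all choices, $X'$ and $Y'$ are metric spaces that satisfy the
stated bounds on $\dgh$. They have the same concise barcodes in degrees
$0,\dots,k$.

On distinct points we have $\ell+1\le d'/\rho\le\ell+2$. This gives the
triangle inequality, and shows that $d'$ differs from the pullback
pseudo-metric by at most $3\rho$.

The complex $\VR_t(X')$ is discrete for $t<2\rho$. For
$(i+1)\rho\le t<(i+2)\rho$ with $1\le i\le D$, it is the clique complex of
$G_i$, and afterwards it remains a simplex. No omitted edge has an endpoint in
$X$. Therefore the map that fixes $X$ and sends each added point to its parent
is contiguous to the identity on this clique complex. It follows that the
inclusion of $\VR_{i\rho}(X)$ is a homotopy equivalence.

Thus the positive-degree barcodes of $X'$ are obtained from those of $X$ by a
rule that depends only on $\rho$. In degree $0$ there are $|Z|-1$ bars
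$(0,2\rho)$ and one infinite bar. The same holds for $Y'$, which proves
Claim 1.

By Lemma~\ref{lem:count}(2), it remains to equalize the numbers of cliques with
at most $k+1$ vertices in each $G_i$ with $i<D$. Apply Lemma~\ref{lem:arith}
with $A:=nk^k+1$ and a large $p$, to be fixed below. Put
\[|V_i|:=M,\qquad|U|:=k2^p+M .\]
Given a multiset $\gamma=\{b_1\ge\dots\ge b_M\}$ of integers in $[0,k2^p]$,
order $U$ and $V_i$, and join the $s$-th point of $V_i$ to the first
$a_s:=b_s+M-s+1$ points of $U$. Call the resulting graph $G_i^X(\gamma)$, and
define $G_i^Y(\gamma)$ likewise. For a graph $G$, let
$f(G):=\sum_\sigma z^{|\sigma|}$, summed over all cliques including the empty
one.

\claim2 There are polynomials $C,J$, independent of $\gamma$, such that
\[f(G_i^X(\gamma))=C+z\,J\,w^M\sum_{b\in\gamma}w^b .\]
Here $J=f(H)$ for a graph $H$ on at most $n+DM$ vertices.

Only cliques meeting both $U$ and $V_i$ depend on $\gamma$. A vertex outside
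$U\cup V_i$ is adjacent to all or none of $U$, and to all or none of $V_i$. Let
$H$ be induced on those vertices that are adjacent to all of both sets. The
numbers $a_s$ decrease with $s$. So a clique that meets $U$, and whose last
vertex in $V_i$ is the $s$-th, is specified by three independent choices: a
subset of the $s-1$ earlier vertices of $V_i$, a nonempty subset of the first
$a_s$ vertices of $U$, and a clique of $H$. These cliques contribute
\[z\,w^{s-1}(w^{a_s}-1)J=zJ\,(w^{b_s+M}-w^{s-1}).\]
Summing over $s$ proves Claim 2.

Now use the multiset $\beta$ of Lemma~\ref{lem:arith} on both sides, and write
\[f(G_i^Y(\beta))-f(G_i^X(\beta))=\sum_{j\ge1}F_jz^{j+1}.\]
There are no lower terms, since the graphs have equally many vertices. In the
following estimates $n,k,D,A,B$ are fixed and $p\to\infty$, so that $M=O(p)$.

\claim3 For $1\le j\le k$ we have $|F_j|\le(nk^j+o(1))\,2^{jp}$.

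Classify the cliques with $j+1$ vertices by their intersection with $U$. Those
contained in $U$ are equally numerous on the two sides. So are those with $j$
vertices in $U$ and one in $V_1\cup\dots\cup V_{D-1}$, because the edges
between $U$ and these sets are the same on both sides. On each side, at most
$n|U|^j$ cliques have $j$ vertices in $U$ and one among the $n$ original
points. The remaining cliques have at least two vertices outside $U$, and there
are at most $k(n+DM)^{k+1}|U|^{j-1}=o(2^{jp})$ of them. This proves Claim 3.

The polynomial $Jw^M$ has constant term $1$, so it is invertible in
$\mathbb Z[z]/(z^{k+1})$. Its coefficients in this ring are bounded by a
polynomial in $p$, and hence so are those of its inverse. Put
\[P:\equiv(Jw^M)^{-1}\sum_{j=1}^kF_jz^j\pmod{z^{k+1}}.\]
Then $P$ has no constant term. By Claim 3, its coefficient of $z^j$ is
$F_j+o(2^{jp})$. Fix $p$ so large that this is at most $A2^{jp}$ in absolute
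value, for all $j\le k$ and all $i<D$.

Lemma~\ref{lem:arith} now provides a multiset $\beta'_i$ for this $P$. By
Claim 2,
\[f(G_i^X(\beta'_i))\equiv f(G_i^Y(\beta))\pmod{z^{k+2}}.\]
These are the required choices.
\end{proof}

\subsection{Proof of the Optimal Stability Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:verbose}]
Apply Proposition~\ref{prop:models} with $I=\{1,\dots,k\}$, $R_X=\diam X$,
$R_Y=\diam Y$ and $\eps\le\rho$. It gives spaces with
$2\dgh(X^*,Y^*)\le L_k(X,Y)$. The pair $(X,X^*)$ satisfies the hypotheses of
Proposition~\ref{prop:exact}. Hence there are $X'$ and $X''$ with identical
verbose barcodes in degrees $0,\dots,k$ such that
\[2\dgh(X,X')\le3\rho,\qquad2\dgh(X^*,X'')\le3\rho .\]
Obtain $Y'$ and $Y''$ from $(Y,Y^*)$ in the same way. Then
$2\dgh(X'',Y'')\le L_k(X,Y)+6\rho$. The last assertion is the triangle
inequality for $d$ along the sequence $X,X',X'',Y'',Y',Y$.
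\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:connected}]
Choose finite spaces $X_n\to X$ and $Y_n\to Y$ with at least two points each.
Any two points of $X$ are joined by chains with arbitrarily short steps.
Transferring such chains through correspondences of small distortion shows that
$\rho(X_n)\to0$, and similarly $\rho(Y_n)\to0$. Also
$L_k(X_n,Y_n)\to L_k(X,Y)$ by Theorem~\ref{thm:classical}.

Part (1) follows from Theorem~\ref{thm:verbose}, since $L_k$ is itself one of
the competing pseudo-metrics. In (2) we have $L_k(X,Y)=0$, so all three
Gromov--Hausdorff distances in Theorem~\ref{thm:verbose} tend to zero. By
uniform continuity, the distance between $F(X_n)$ and $F(Y_n)$ tends to zero.
\end{proof}

\section{Computation of the Pullback Distances}\label{sec:pullback}

In this section, we prove Theorems~\ref{thm:pullback}
and~\ref{thm:undecidable}, and we settle the triangle inequality.

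\subsection{A Formula up to the Connectivity Scale}

\begin{proof}[Proof of Theorem~\ref{thm:pullback}]
The lower bounds follow from the facts recalled in Section~\ref{sec:prelim} and
Lemma~\ref{lem:count}(3). For the upper bounds we construct one pair of
pullbacks whose verbose barcodes match with cost at most
$\max\{\delta_k+\rho/2,\Delta,\rho\}$ in every degree $k\ge1$. In degree $0$,
all finite bars of any pullbacks are born at $0$ and die by time $\rho$, so the
cost is at most $\rho$. The isometry theorem then gives the bound on $\pdi$.

Assume $\diam X\le\diam Y$. Let $x_0\in X$ and $y_0\in Y$ be endpoints of
diameters, and let $S$ and $S'$ be the sets of distances from $x_0$ and from
$y_0$. By connectivity at scale $\rho$, consecutive elements of each set differ
by at most $\rho$. List $S\cup S'$ as $0=u_0<\dots<u_m$. Let $s_i$ and $s'_i$
be the largest elements of $S$ and $S'$ that are at most $u_i$. For $i\ge1$,
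choose $x_i,y_i$ with $d_X(x_0,x_i)=s_i$ and $d_Y(y_0,y_i)=s'_i$.

\claim1 Both $s_i-s'_{i-1}$ and $s'_i-s_{i-1}$ are at most
$\max\{\rho,\Delta\}$.

The element of $S'$ after $s'_{i-1}$ is at least $u_i$, so
$s_i-s'_{i-1}\le u_i-s'_{i-1}\le\rho$. The symmetric argument applies if
$u_{i-1}<\diam X$. Otherwise $s_{i-1}=\diam X$, and $s'_i-s_{i-1}\le\Delta$.

Let $n:=\max\{|X|,|Y|\}$, and let $q$ be the total number of finite concise
bars of $X$ and $Y$ in all degrees. Define
\[
T_0:=n,\qquad N_i:=T_{i-1}+1,\qquad T_i:=T_{i-1}+N_i\quad(1\le i\le m),\qquad
N:=2^{T_m}+q+2 .
\]
Start from an $n$-point pullback of $X$. Add $N$ copies of $x_0$, and $N_i$
copies of $x_i$ for each $i\ge1$. Call the result $Z_X$, and define $Z_Y$ in
the same way.

Fix $k\ge1$. Put $N_0:=0$ and $a_i:=\binom{N+N_i-1}{k+1}$. Put $q_k:=q$ if
$k\le T_m$, and $q_k:=0$ otherwise. Then $X$ and $Y$ together have at most
$q_k$ concise bars in degree $k$.

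\claim2 In $Z_X$ we have $r_k(t)\ge a_i$ for $t\ge s_i$, and
$r_k(t)\le a_i-q_k$ for $t<s_i$. The same holds in $Z_Y$ with $s'_i$.

For $t\ge s_i$, the complex contains a simplex with $N+N_i$ vertices. For $t<0$
we have $r_k(t)=0$ and $a_i\ge a_0\ge q_k$. Suppose $0\le t<s_i$, so that
$i\ge1$. Every simplex containing one of the $N$ added copies of $x_0$ lies in
the ball of radius $t$ about $x_0$. This ball has at most $N+T_{i-1}=N+N_i-1$
points. All other simplices lie in a fixed set of $T_m$ points. Hence
\[
r_k(t)\le\binom{N+N_i-2}{k+1}+\binom{T_m-1}{k+1}
=a_i-\binom{N+N_i-2}{k}+\binom{T_m-1}{k+1}.
\]
If $k>T_m$, the last term vanishes. If $k\le T_m$, it is at most $2^{T_m}$,
while the subtracted term is at least $N$. This proves Claim 2.

In particular, at least $q_k$ bars of $Z_X$ die at each $s\in S$, and at least
$q_k$ bars of $Z_Y$ die at each $s'\in S'$. So at each of these times either
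space has at least as many ephemeral bars as the other space has concise bars.

Take an optimal bottleneck matching between $\Con k(X)$ and $\Con k(Y)$, and
keep its pairs. Let $(b,d)$ be an unmatched bar, so that
$(d-b)/2\le\delta_k$. If its midpoint is at most the diameter of the other
space, pair it with an ephemeral bar of that space within $\rho/2$ of the
midpoint. This costs at most $\delta_k+\rho/2$. Otherwise the bar belongs to
$Y$, and we pair it with a copy of $(\diam X,\diam X)$. This costs
$d-\diam X\le\Delta$.

We have used the same number $q'\le q_k$ of bars on each side, and the
remaining bars are all ephemeral. List their times as $e_1\le e_2\le\cdots$ in
$Z_X$ and $e'_1\le e'_2\le\cdots$ in $Z_Y$. The lists have equal length, since
$|Z_X|=|Z_Y|$. By Claim 2,
\[
j\le a_i-q'\ \Longrightarrow\ e_j\le s_i,\ e'_j\le s'_i,\qquad\qquad
j>a_i-q'\ \Longrightarrow\ e_j\ge s_i,\ e'_j\ge s'_i .
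\]
Given $j$, let $i$ be the least index with $j\le a_i-q'$. If $i=0$, then
$e_j=e'_j=0$. If $i\ge1$, then $e_j\in[s_{i-1},s_i]$ and
$e'_j\in[s'_{i-1},s'_i]$. If there is no such index, then $e_j=\diam X$ and
$e'_j=\diam Y$. By Claim 1, pairing $e_j$ with $e'_j$ costs at most
$\max\{\rho,\Delta\}$ in every case.
\end{proof}

\begin{corollary}\label{cor:alldegrees}
Every stable pseudo-metric $d$ with $d\le\di$ satisfies $d\le L_\infty+\rho$.
If finite spaces $X_n,Y_n$ converge to compact connected spaces $X,Y$, then
$\pdi(X_n,Y_n)\to L_\infty(X,Y)$.
\end{corollary}

\begin{proof}
Given pullbacks $Z_X,Z_Y$ of equal cardinality, raise all distances between
distinct points to at least $\eta>0$. This produces metric spaces, and moves
each pullback by at most $\eta$ in both $2\dgh$ and $\di$. Hence
$d(X,Y)\le\di(Z_X,Z_Y)+4\eta$, and so $d\le\pdi$. Both assertions now follow
from Theorem~\ref{thm:pullback}, the second because $\rho(X_n),\rho(Y_n)\to0$.
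\end{proof}

The first assertion applies to the pseudo-metrics that \cite{MZ} derives from
the pullback interleaving distances by minimizing over chains of spaces.

\subsection{Ultra-Metric Spaces and Undecidability}

Fix $k\ge1$ and put $c(a):=\binom{a-1}{k+1}$. Every VR complex of a pullback of
an ultra-metric space is a disjoint union of simplices, one for each cluster.
So all bars of degree $k$ are ephemeral, and by Lemma~\ref{lem:count},
\begin{equation}\label{eq:ultra}
r_k(t)=\sum_{\text{clusters $A$ at scale $t$}}c(\text{weight of }A).
\end{equation}
For ultra-metric spaces with integer distances, $\pdb k$ is therefore an
integer. It vanishes exactly when the two spaces have weights with equal totals
for which the sums \eqref{eq:ultra} agree at every scale.

\begin{proposition}\label{prop:triangle}
For every $k\ge1$, the distance $\pdb k$ violates the triangle inequality.
\end{proposition}

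\begin{proof}
In the following spaces, all distances between distinct points are $2$ unless
stated otherwise. The space $X$ has $k+3$ points. The space $W$ has $k+3$
points, two of them at distance $1$. The space $Y$ has $2k+3$ points, $k+2$ of
them at mutual distance $1$.

Unit weights give $\pdb k(X,W)=0$, since $c(2)=0$. Next give weight $k+1$ to
one of the two close points of $W$, and weight $1$ to all other points of $W$
and $Y$. The totals agree, and on both sides $r_k(0)=0$ and $r_k(1)=1$. Thus
$\pdb k(W,Y)=0$. However, every pullback of $Y$ has a bar $(1,1)$ in degree
$k$, while pullbacks of $X$ have only bars $(0,0)$ and $(2,2)$. So
$\pdb k(X,Y)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
By Matiyasevich's theorem \cite{Mat}, solvability of polynomial equations in
integers is undecidable. After adding variables, and using
$2xy=(x+y)^2-x^2-y^2$, we may restrict to systems of equations of the forms
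$x_i=1$, $x_i+x_j=x_l$ and $x_j=x_i^2$. Substitute $x_i=\xi_i-\xi_0$, introduce
variables $\eta_i=\xi_i+\xi_0$, and use $x_i^2=2\xi_i^2+2\xi_0^2-\eta_i^2$. We
obtain an equivalent system with two properties. Each equation equates to zero
a sum of one-variable polynomials of degree at most two. And if there is an
integer solution, then there are solutions with all variables arbitrarily
large. From now on $\xi$ denotes any variable of this system.

Put $\kappa:=k+1$. By \eqref{eq:ultra}, merging two clusters of weights $a,b$
increases $r_k$ by
\[E(a,b):=c(a+b)-c(a)-c(b).\]
On positive integers, $Q(a):=E(a,a)$ is a polynomial of degree $k+1\ge2$, with
leading coefficient $(2^{k+1}-2)/(k+1)!$. Its translates $Q(a+j\kappa)$ with
$0\le j\le k+1$ therefore span the rational polynomials of degree at most
$k+1$. After clearing denominators, each equation takes the form
\begin{equation}\label{eq:system}
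\sum_\xi\sum_{j=0}^{k+1}n_{\xi,j}\,Q(\xi+j\kappa)=0,\qquad
n_{\xi,j}\in\mathbb Z .
\end{equation}
Let $\mu\ge1$ be at least twice the sum of all the $|n_{\xi,j}|$ in the system.

We construct $X$ and $Y$ in stages $t=1,2,\dots$. At each stage we merge some
clusters, and the distance between two points is the stage at which they first
share a cluster. Each stage imposes the condition that $r_k$ increases by the
same amount in both spaces. A \emph{fresh} point is one that has not been used
before. We use three operations.

\emph{Making a block.} Merge $\kappa$ fresh points in one space, and do nothing
in the other. If their total weight is $\kappa$, then $r_k$ does not change. If
it is larger, some new $(k+1)$-simplex has a new $k$-face, and $r_k$ increases.
So the condition forces the new cluster, called a \emph{block}, to have weight
exactly $\kappa$.

\emph{Free merging.} Merge two clusters in one space, and merge two fresh
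points, never to be used again, in the other. The condition can always be met
by giving these points the weights of the two clusters.

\emph{Comparing.} Let a cluster of $X$ and a cluster of $Y$ each absorb a new
block at the same stage. The function $E(a,\kappa)=c(a+\kappa)-c(a)$ is
strictly increasing for $a\ge1$, because its first difference is
$\binom{a+k}{k}-\binom{a-1}{k}>0$. So the condition says that the two clusters
have equal weights.

For each variable $\xi$, take fresh points $P_1,\dots,P_{2\mu}$, alternately in
$X$ and $Y$. Compare the clusters of $P_i$ and $P_{i+1}$ for $i=1,\dots,2\mu-1$
in turn. The weight $x\ge1$ of $P_1$ is unconstrained and determines the
others. Afterwards each of the $2\mu$ clusters has weight $x+i\kappa$ for a
known $i<2\mu$. Set $\xi:=x+2\mu\kappa$. By free merging with blocks, we can
raise any of these clusters to weight $\xi+j\kappa$, for any prescribed
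$j\ge0$. There are $\mu$ such clusters in each space.

Now devote one stage to each equation \eqref{eq:system}. For every $\xi$ and
$j$, merge $|n_{\xi,j}|$ disjoint pairs of clusters of weight $\xi+j\kappa$,
not used for any other equation. Do this in $X$ if $n_{\xi,j}>0$, and in $Y$ if
$n_{\xi,j}<0$. The condition of this stage is exactly \eqref{eq:system}. Thus
the conditions of all stages so far can be met if and only if the system has a
solution with all variables greater than $2\mu\kappa$, that is, if and only if
it has an integer solution.

Finally, add to each space as many fresh points as the other space has so far,
and merge everything in one last stage. Given weights that meet the earlier
conditions, assign to the added points of each space the weights of the earlier
points of the other. The two multisets of weights are then equal. So the totals
agree, and the sums \eqref{eq:ultra} agree at scale $0$ and at the last stage.
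Conversely, weights for which all the sums agree meet every condition. Hence
$\pdb k(X,Y)=0$ if and only if the original system is solvable. The
construction is effective, which proves the theorem.
\end{proof}

\begin{remark}
It follows that no computable function of $X$ and $Y$ bounds the size of an
optimal pair of pullbacks. The variants of $\pdb k$ that \cite{MZ} defines
through correspondences and through maps are computable by a finite search.
For every $k\ge1$ they therefore differ from $\pdb k$ on some pairs of
ultra-metric spaces.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFV} M.~Adamaszek, F.~Frick and A.~Vakili. On homotopy types of
Euclidean Rips complexes. \emph{Discrete Comput. Geom.} 58 (2017), 526--542.

\bibitem{BKRR} U.~Bauer, M.~Kerber, F.~Roll and A.~Rolle. A unified view on the
functorial nerve theorem and its variations. \emph{Expo. Math.} 41 (2023).

\bibitem{BB} L.~Beers and M.~B.~Botnan. Extremal Betti numbers and persistence
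in flag complexes. arXiv:2502.21294.

\bibitem{BL} A.~J.~Blumberg and M.~Lesnick. Universality of the homotopy
interleaving distance. \emph{Trans. Amer. Math. Soc.} 376 (2023).
arXiv:1705.01690.

\bibitem{CMS} R.~J.~G.~B.~Campello, D.~Moulavi and J.~Sander. Density-based
clustering based on hierarchical density estimates. In \emph{Proc. PAKDD}
(2013), 160--172.

\bibitem{CCGMO} F.~Chazal, D.~Cohen-Steiner, L.~J.~Guibas, F.~M\'emoli and
S.~Y.~Oudot. Gromov--Hausdorff stable signatures for shapes using persistence.
\emph{Comput. Graph. Forum} 28 (2009), 1393--1403.

\bibitem{CSO} F.~Chazal, V.~de Silva and S.~Oudot. Persistence stability for
geometric complexes. \emph{Geom. Dedicata} 173 (2014), 193--214.

\bibitem{DFL} M.~d'Amico, P.~Frosini and C.~Landi. Natural pseudo-distance and
optimal matching between reduced size functions. \emph{Acta Appl. Math.} 109
(2010), 527--554.

\bibitem{Hau} J.-C.~Hausmann. On the Vietoris--Rips complexes and a cohomology
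theory for metric spaces. In \emph{Prospects in Topology}, Ann. of Math. Stud.
138 (1995), 175--188.

\bibitem{Lat} J.~Latschev. Vietoris--Rips complexes of metric spaces near a
closed Riemannian manifold. \emph{Arch. Math.} 77 (2001), 522--528.

\bibitem{Les} M.~Lesnick. The theory of the interleaving distance on
multidimensional persistence modules. \emph{Found. Comput. Math.} 15 (2015),
613--650.

\bibitem{Mat} Yu.~V.~Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press,
1993.

\bibitem{MZ} F.~M\'emoli and L.~Zhou. Ephemeral persistence features and the
stability of filtered chain complexes. arXiv:2208.11770.

\bibitem{UZ} M.~Usher and J.~Zhang. Persistent homology and Floer--Novikov
theory. \emph{Geom. Topol.} 20 (2016), 3333--3430.

\bibitem{Wri} E.~M.~Wright. An easier Waring's problem. \emph{J. London Math.
Soc.} 9 (1934), 267--272.

\end{thebibliography}

\end{document}
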